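\documentclass[onecolumn,prb,amsmath,amssymb,aps]{revtex4-1}

\begin{document}
\title{Focusing through random media: exact contrast in the crossover from diffusion to localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate exactly the average intensity pattern of a wave focused through a random waveguide by phase conjugation. Within the Dorokhov-Mello-Pereyra-Kumar random matrix model, the result holds for any number of channels $N$, any number of controlled inputs $M$ and any length $L$, with or without time-reversal symmetry. The contrast between the average peak and the average background is given by $1/\mu_M=1-(1-1/M)(1-1/N)^{-2}\,\Omega/g$, where $g$ is the dimensionless conductance and $\Omega$ is an explicit function of $N$ and $L$. For diffusive waves in a wide waveguide, $\mu_N$ exceeds the eigenchannel participation number by $1/5$. For localized waves, $\mu_N-1$ falls exponentially with $L$ at the rate $7/(4N\ell)$, where $\ell$ is the mean free path. This rate is the same in the two symmetry classes, although their localization lengths differ by a factor of two.
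\end{abstract}
\maketitle

A wave that has been scattered many times still depends linearly on its source. This allows sound, microwaves and light to be concentrated behind an opaque sample. How useful the resulting spot is for imaging or communication depends on how far it stands above the speckle around it.

Focusing has been achieved by time reversal of acoustic pulses,\cite{fink,derode} by optical feedback\cite{vm07} and by measuring the optical transmission matrix.\cite{popoff} At a single frequency, the brightest focus is obtained by phase conjugation. This favors the highly transmitting eigenchannels, and so it raises the background along with the peak. For diffusive waves, Vellekoop and Mosk found that the total transmission rises to $2/3$.\cite{vm08}

Davy, Shi and Genack\cite{davy12} related the contrast to the eigenchannel participation number, $N_{\rm eff}=\langle(\sum_n\tau_n)^2/\sum_n\tau_n^2\rangle$, where the $\tau_n$ are the transmission eigenvalues. For diffusive waves they obtained the contrast $1+N_{\rm eff}$ and the profile $(F+\kappa)/(1+\kappa)$. Here $F$ is the squared field correlation function and $\kappa$ is the degree of intensity correlation. For localized waves this profile failed, and they described their data by replacing $\kappa$ with a parameter taken from the measured contrast. The contrast in a single sample with many channels was later equated with the participation number of that sample,\cite{davy13} and the diffusive theory was extended to incomplete channel control and to large targets.\cite{goetschy,hsu} These calculations rely on self-averaging. The background is the average of a ratio of two random sums over eigenchannels, and it reduces to a ratio of averages only when many eigenchannels contribute.

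Other quantities have been followed into the localized regime with the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation\cite{dmpk,rmp} and the equivalent $\sigma$ model.\cite{bf} Without time-reversal symmetry, these include the distributions of the eigenvalues\cite{br,frahm,rejaei} and of the total transmission.\cite{langen} With time-reversal symmetry, which is the usual case for classical waves, the mean and variance of the conductance of a wide sample are known.\cite{mmz} To our knowledge, the background of a focused wave has not been found in either class.

In this paper we obtain the background, the contrast and the profile at every length and in both classes, with no approximation beyond the DMPK model. We first express them through the conductance and one further average. We then calculate that average and examine the diffusive and localized limits.

We consider a nondissipative waveguide with $N\geq2$ channels. Its transmission matrix is $t=U\sqrt{\tau}\,V^\dagger$, where $U$ and $V$ are uniformly distributed unitary matrices, independent of each other and of the $\tau_n$. The eigenvalues start at unity and evolve according to the DMPK equation in the scaled length
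\begin{equation}
s=2L/\xi,\qquad \xi=(\beta N+2-\beta)\ell ,
\end{equation}
with $\beta=1$ in the presence of time-reversal symmetry and $\beta=2$ in its absence. The transmittance is $T=\sum_n\tau_n$, and $g=\langle T\rangle$.

Let the unit vector $f$ be the output channel associated with the focal point, and let $\Pi$ project onto the $M$ controlled inputs. Phase conjugation sends in the field $E=\Pi t^\dagger f/|\Pi t^\dagger f|$. We define the contrast as $\mu_M=\langle I_f\rangle/\langle I_b\rangle$, where $I_f$ is the intensity in $f$ and $I_b$ is the intensity in any channel orthogonal to $f$. As in Ref.~\onlinecite{davy13}, this is a ratio of averages, which is the quantity read from an averaged pattern. For $M=N$, the total transmission of the focused wave is
\begin{equation}
T_{\rm foc}=\frac{\sum_n\tau_n^2\,|(U^\dagger f)_n|^2}{\sum_n\tau_n\,|(U^\dagger f)_n|^2}.
\label{Tfoc}
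\end{equation}
The average that we need is $\Omega=g-\langle T_{\rm foc}\rangle$. It is the mean transmittance of the $N-1$ incident channels orthogonal to the focusing wavefront.

The average intensity at a point $r$, relative to its value $\langle I(r)\rangle$ for an unshaped input, is shown in Appendix A to be
\begin{equation}
\frac{\langle I_{\rm foc}(r)\rangle}{M\langle I(r)\rangle}=F(r)+\frac{1-F(r)}{\mu_M},
\qquad
\frac1{\mu_M}=1-\frac{1-1/M}{(1-1/N)^2}\,\frac{\Omega}{g},
\label{profile}
\end{equation}
where $F(r)$ is the squared modulus of the normalized field correlation between $r$ and the focus. The profile equals $(F+\kappa)/(1+\kappa)$ with $\kappa$ replaced by $1/(\mu_M-1)$, so the substitution made empirically in Ref.~\onlinecite{davy12} is exact. The background is also exactly linear in $M$, as was assumed there.

Our main result is the value of $\Omega$. We write
\[
\epsilon_k=k(k+1),\quad \omega_k=(k+\tfrac12)^2+q^2,\quad n_k=(N+k)!\,(N-1-k)!,\quad d\rho(q)=q\tanh(\pi q)\,dq ,
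\]
with all integrals over $q$ running from $0$ to $\infty$. Without time-reversal symmetry, $\Omega$ is a finite sum of exponentials (Appendix B),
\begin{equation}
\Omega=\sum_{k=1}^{N-1}(2k+1)\,\frac{N!\,(N-1)!}{n_k}\,e^{-\epsilon_ks}\qquad(\beta=2).
\label{O2}
\end{equation}
With time-reversal symmetry (Appendices C and D),
\begin{equation}
\Omega=\sum_{k=1}^{N-1}\frac{(2k+1)\epsilon_k}{2}\int d\rho(q)\,
\frac{|\Gamma(N+\frac12+iq)|^2}{n_k}\,
\frac{e^{-\omega_ks/2}}{\omega_{k-1}\omega_{k+1}}
\left[\epsilon_k+2+\frac{8\epsilon_k}{\omega_k}-(\epsilon_k-2)\frac{\omega_N}{\omega_{N-1}}e^{s}\right]\quad(\beta=1).
\label{O1}
\end{equation}

Short samples provide a check on Eq.~(\ref{O1}). The DMPK equation gives\cite{bf}
\begin{equation}
2\,dg/ds=-\beta\langle T^2\rangle-(2-\beta)\langle\textstyle\sum_n\tau_n^2\rangle ,
\label{dg}
\end{equation}
and $\langle T_{\rm foc}\rangle=g/N$ to first order in $s$. For $\beta=1$ we must therefore have $\Omega=N-1-(N^2-1)s/2+\dots$. With $N=3$, for example, Eq.~(\ref{O1}) reads
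\[
\Omega=\frac12\int\frac{\pi\,d\rho(q)}{\cosh\pi q}\left[\omega_2e^{-\omega_1s/2}+\omega_0(2-e^s)e^{-\omega_2s/2}\right].
\]
The integrals of $1$, $\omega_0$ and $\omega_0^2$ with the weight $\pi\,d\rho/\cosh\pi q$ are $\frac12$, $\frac12$ and $1$. This gives $\Omega=2-4s+\dots$, as required.

The other input to Eq.~(\ref{profile}) is the conductance, which can be measured without shaping the wave. At finite $N$ it is known for $\beta=2$,\cite{frahm} and Appendix D reduces it to quadratures for $\beta=1$. The results are simplest for a wide waveguide, $N\to\infty$ at fixed $s$. The factors $N!(N-1)!/n_k$, $|\Gamma|^2/n_k$ and $\omega_N/\omega_{N-1}$ are bounded and tend to unity, so they may be dropped from Eqs.~(\ref{O2}) and (\ref{O1}). In this limit the conductance is\cite{mmz,bf}
\begin{subequations}\label{g}
\begin{align}
g&=2\sum_{k\geq0}(2k+1)\int d\rho(q)\,\frac{e^{-\omega_ks}}{\omega_k} &&(\beta=2),\\
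g&=\pi\int dq\,\tanh^2(\pi q)\,e^{-\omega_0s}
+8\sum_{k\geq1}(2k+1)\epsilon_k\iint d\rho(q_1)\,d\rho(q_2)\,\frac{\sigma_ke^{-\sigma_ks/2}}{\chi_k\chi_{k+1}} &&(\beta=1),
\end{align}
\end{subequations}
where
\begin{equation}
\sigma_k=\epsilon_k+q_1^2+q_2^2+\tfrac12,\qquad \chi_k=[k^2+(q_1+q_2)^2]\,[k^2+(q_1-q_2)^2].
\label{chi}
\end{equation}
The contrast for full control, $\mu=g/(g-\Omega)$, is then an explicit function of $L/\xi$ throughout the crossover.

For diffusive waves, $g\gg1$, we find (Appendix E)
\begin{equation}
\langle T_{\rm foc}\rangle=\frac23-\frac{8}{45\beta g}+O(g^{-2}),\qquad
\mu=N_{\rm eff}+\frac15+O(g^{-1})=\frac{3g}{2}+\frac{2}{5\beta}+O(g^{-1}).
\label{diff}
\end{equation}
The leading terms are those of Refs.~\onlinecite{vm08,davy12,davy13}. The constant added to $N_{\rm eff}$ is neither $1$ nor $0$. It arises from the correlated fluctuations of the numerator and denominator of Eq.~(\ref{Tfoc}).

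For localized waves, $L\gg N\ell$, the contrast approaches unity as
\begin{equation}
\mu-1\simeq\frac{128\sqrt2}{3\pi^2}\,e^{-7L/(4N\ell)}\quad(\beta=1),\qquad
\mu-1\simeq\frac32\left(\frac{L}{\pi N\ell}\right)^{3/2}e^{-7L/(4N\ell)}\quad(\beta=2).
\label{loc}
\end{equation}
Breaking time-reversal symmetry doubles $\xi$, but it does not change the exponential rate at which the focus sinks into the background.

This rate cannot be inferred from the intensity correlation. For $N\gg1$, $1+\kappa=\langle T^2+\sum_n\tau_n^2\rangle/g^2$.\cite{davy12} For $\beta=1$, Eqs.~(\ref{dg}) and (\ref{g}) then give $1/\kappa\simeq2g$, which decays at the rate $1/(2N\ell)$. The diffusive relation $\mu-1=1/\kappa$ thus overestimates the excess contrast by an exponentially large factor.

The calculation is limited to ensemble averages in steady state. It assumes a quasi-one-dimensional sample with equivalent channels, and it does not cover absorption or the slab geometry. Equation (\ref{profile}) is more general than Eqs.~(\ref{O2}) and (\ref{O1}), since it uses only the uniform distribution of $U$ and $V$ and holds for any statistics of the eigenvalues.

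In conclusion, the average pattern produced by phase conjugation through a random waveguide is fixed by the field correlation function, the conductance and the function $\Omega$. We have found $\Omega$ exactly for all $N$ and $L$ in both symmetry classes. This extends the theory of the contrast, and the transmission of $2/3$, from the diffusive limit to the whole crossover, and it gives the law by which localization suppresses focusing.

\appendix

\section{DERIVATION OF THE CONTRAST AND PROFILE}

The distribution of $t$ is invariant under multiplication on the right by a unitary matrix. We may therefore take $\Pi$ to be a uniformly random projector of rank $M$, independent of $t$. Let $a=t^\dagger f/|t^\dagger f|$, so that $T_{\rm foc}=|ta|^2$. Then $E=\sqrt\eta\,a+\sqrt{1-\eta}\,b$, where $\eta=a^\dagger\Pi a$ is independent of $t$ and has mean $M/N$. Given $t$ and $\eta$, the unit vector $b$ is uniformly distributed in the space orthogonal to $a$.

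The intensity at the focus is $\eta|t^\dagger f|^2$, and so $\langle I_f\rangle=Mg/N^2$. In the total transmission the cross term averages to zero, which leaves
\[
\langle|tE|^2\rangle=\frac MN(g-\Omega)+\Big(1-\frac MN\Big)\frac{\Omega}{N-1}=\frac{Mg}{N}-\frac{M-1}{N-1}\,\Omega .
\]
A unitary transformation of the output that fixes $f$ changes neither $E$ nor the distribution of $t$. The covariance matrix of $tE$ is therefore $\langle I_f\rangle ff^\dagger+\langle I_b\rangle(1-ff^\dagger)$. Its trace gives
\begin{equation}
\langle I_b\rangle=\frac{Mg}{N^2}-\frac{M-1}{(N-1)^2}\,\Omega .
\end{equation}
The field at $r$ is $\phi_r^\dagger tE$ for a fixed vector $\phi_r$ of mode functions. An unshaped input gives a covariance equal to $g/N^2$ times the unit matrix, so that $\langle I(r)\rangle=g|\phi_r|^2/N^2$ and $F=|\phi_r^\dagger f|^2/|\phi_r|^2$. Equation (\ref{profile}) follows.

We next average Eq.~(\ref{Tfoc}) over $U$, denoting this by a bar. The vector $U^\dagger f$ is a normalized complex Gaussian vector, and its normalization cancels in the ratio. The weights may thus be taken to be independent exponential variables at any $N$. Writing the inverse of the denominator as a Laplace integral gives
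\begin{equation}
\overline{T_{\rm foc}}=\int_0^\infty dz\,Z\sum_n\frac{\tau_n^2}{1+z\tau_n}=\int_0^\infty\frac{dz}{z}\,(Z'+TZ),\qquad Z(z)=\prod_n\frac1{1+z\tau_n}.
\label{laplace}
\end{equation}
An integration by parts yields
\[
T-\overline{T_{\rm foc}}=\int_0^\infty\frac{dz}{z^2}\,[1-(1+zT)Z].
\]
The integrand is nonnegative, so it may be averaged under the integral. Put $x_n=2/\tau_n-1$, $y=1+2z$ and
\[
\psi(\lambda,y)=\Big\langle\prod_n\frac{x_n+\lambda}{x_n+y}\Big\rangle .
\]
Then $\psi(y,y)=1$, $\psi(1,y)=\langle Z\rangle$ and $\partial_\lambda\psi(1,y)=\langle TZ\rangle/2$, which gives
\begin{equation}
\Omega=2\int_1^\infty dy\,\frac{\psi(y,y)-\psi(1,y)-(y-1)\,\partial_\lambda\psi(1,y)}{(y-1)^2}.
\label{dd}
\end{equation}
The integrand is a second divided difference in $\lambda$. Any part of $\psi$ of degree at most one in $\lambda$ drops out of it. A part of the form $(\lambda-y)X(\lambda,y)$ contributes $\partial_\lambda X(1,y)$.

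\section{DERIVATION OF $\Omega$ WITHOUT TIME-REVERSAL SYMMETRY}

The function $\psi$ is Rejaei's generating function.\cite{rejaei} Brouwer and Frahm showed that for $\beta=2$ and any $N$ it obeys [Ref.~\onlinecite{bf}, Eqs.~(2.3)--(2.6), with $\lambda=\cos\theta_3$ and $y=\cosh\theta_1$]
\[
\partial_s\psi=(y-\lambda)^2\left[\partial_y\frac{y^2-1}{(y-\lambda)^2}\partial_y-\partial_\lambda\frac{\lambda^2-1}{(y-\lambda)^2}\partial_\lambda\right]\psi .
\]
Expand in Legendre polynomials, $\psi=1+(\lambda-y)\sum_{k=0}^{N-1}P_k(\lambda)X_k(y)$. The equation separates into
\[
\partial_sX_k=[\partial_y(y^2-1)\partial_y-\epsilon_k]X_k .
\]
The $X_k$ are bounded, and $\partial_y(y^2-1)\partial_y$ is the radial Laplacian of the hyperbolic plane. Heat flow on that plane conserves $\int dy$, and its solutions of at most polynomial growth in $y$ are unique.\cite{grig} Hence $\int X_k\,dy$ is proportional to $e^{-\epsilon_ks}$ whenever it is initially finite.

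At $s=0$ all $x_n=1$, and $\sum_kP_kX_k=\sum_{m=0}^{N-1}(1+\lambda)^m/(1+y)^{m+1}$. We use the expansion
\begin{equation}
\Big(\frac{1+\lambda}2\Big)^m=\sum_{k=0}^m\frac{(2k+1)\,(m!)^2}{(m+k+1)!\,(m-k)!}\,P_k(\lambda).
\label{leg}
\end{equation}
For $k\geq1$ it gives the initial value
\[
\int_1^\infty X_k\,dy=(2k+1)\sum_{m=k}^{N-1}\frac{m!\,(m-1)!}{(m+k+1)!\,(m-k)!}=\frac{2k+1}{\epsilon_k}\,\frac{N!\,(N-1)!}{n_k}.
\]
The sum telescopes because $m(m+1)-(m+k+1)(m-k)=\epsilon_k$. Since $P_k'(1)=\epsilon_k/2$, Eq.~(\ref{dd}) becomes $\Omega=\sum_{k\geq1}\epsilon_k\int X_k\,dy$, which is Eq.~(\ref{O2}).

\section{RELATION BETWEEN THE TIME-REVERSAL-SYMMETRIC EQUATION AND FREE DIFFUSION}

For $\beta=1$ a third variable is needed. For $\lambda_1,\lambda_2\geq1$, let
\[
\Psi(\lambda_0,\lambda_1,\lambda_2)=\Big\langle\prod_n\frac{x_n+\lambda_0}{(x_n^2+2x_n\lambda_1\lambda_2+\lambda_1^2+\lambda_2^2-1)^{1/2}}\Big\rangle .
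\]
This is a polynomial in $\lambda_0$ with smooth bounded coefficients, and $\psi(\lambda,y)=\Psi(\lambda,y,1)$. Let $(i,j,m)$ be any permutation of $(0,1,2)$, and define
\[
p_i=\lambda_i^2-1,\quad p=p_0p_1p_2,\quad r_i=\lambda_i-\lambda_j\lambda_m,\quad R=\lambda_0^2+\lambda_1^2+\lambda_2^2-2\lambda_0\lambda_1\lambda_2-1 .
\]
The same equations of Ref.~\onlinecite{bf}, with $\lambda_0=\cos\theta_3$ and $\lambda_{1,2}=\cosh\theta_{1,2}$, state that for any $N$
\begin{equation}
2\partial_s\Psi=H\Psi,\qquad
H=\frac{R^2}{p_0}\left[\partial_1\frac{p_0p_1}{R^2}\partial_1+\partial_2\frac{p_0p_2}{R^2}\partial_2-\partial_0\frac{p_0^2}{R^2}\partial_0\right].
\label{H}
\end{equation}
The initial value is $\Psi_0=(1+\lambda_0)^N/(\lambda_1+\lambda_2)^N$. Both sides of Eq.~(\ref{H}) are rational in $\lambda_0$, so it holds for all $\lambda_0$.

The eigenfunctions of $H$ were analyzed in Ref.~\onlinecite{mmz}, and expressions in Legendre functions are, to our knowledge, due to Khalaf.\cite{khalaf} We claim no novelty for them, and we verify directly the operator form that we need. Let
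\[
d_0=\partial_0p_0,\quad d_1=p_1\partial_1,\quad d_2=p_2\partial_2,\quad \Delta_i=\partial_id_i,\quad H_0=\Delta_1+\Delta_2-\Delta_0 ,
\]
where derivatives act on everything to their right. Then $d_0P_k'=\epsilon_kP_k$ and $\Delta_0P_k'=\epsilon_kP_k'$, and
\[
H=H_0+2-\frac4R\,(r_1p_1\partial_1+r_2p_2\partial_2-r_0p_0\partial_0).
\]
We introduce the commuting operators
\[
\gamma_0=-H_0,\quad \gamma_1=\gamma_0+2\Delta_2,\quad \gamma_2=\gamma_0+2\Delta_1,\quad w=\tfrac12\gamma_0^2-2\Delta_1\Delta_2 ,
\]
and claim that
\begin{equation}
HD=DH_0,\qquad D=Rw+\sum_ir_id_i\gamma_i+2d_0d_1d_2 .
\label{D}
\end{equation}

To show this, write $\delta X=HX-XH_0$ and set
\[
A=2(1-\lambda_0\lambda_1\lambda_2)-4p/R,\qquad B_i=(2\lambda_i+4r_jr_m/R)\,d_jd_m .
\]
We use the identities $r_i^2=R+p_jp_m$ and $p_ir_i=r_jr_m+\lambda_iR$. The operator $H$ sends the function $R$ to $2A-2R$, the function $r_0$ to zero, and $r_i$ to $4\lambda_i-6r_i+8\lambda_0r_0r_i/R$ for $i=1,2$. The product rule then gives
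\begin{align*}
\delta R&=2A, & \delta(r_0d_0)&=-A\Delta_0-B_1-B_2,\\
\delta(r_1d_1)&=A\Delta_1-B_0+B_2, & \delta(r_2d_2)&=A\Delta_2-B_0+B_1,\\
\delta(d_0d_1d_2)&=B_0\Delta_0-B_1\Delta_1-B_2\Delta_2 .
\end{align*}
Since $w$ and the $\gamma_i$ commute with $H_0$,
\[
\delta D=A(2w-\Delta_0\gamma_0+\Delta_1\gamma_1+\Delta_2\gamma_2)+B_0(2\Delta_0-\gamma_1-\gamma_2)+B_1(\gamma_2-\gamma_0-2\Delta_1)+B_2(\gamma_1-\gamma_0-2\Delta_2).
\]
All four parentheses vanish, which proves Eq.~(\ref{D}).

The operator $H$ is formally symmetric with weight $p_0/R^2$, and each $\Delta_i$ is formally symmetric with weight $p_0$. Transposing Eq.~(\ref{D}) gives a second identity between differential operators,
\begin{equation}
D^*H=H_0D^*,\qquad D^*=\Big[wR-\sum_i\gamma_i\partial_ip_ir_i-2\partial_0\partial_1\partial_2\,p\Big]R^{-2}.
\label{Dstar}
\end{equation}
For any smooth $h(\lambda_1,\lambda_2)$, the leading terms at large $\lambda_0$ are
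\begin{equation}
D(\lambda_0^{k-1}h)=\tfrac12\lambda_0^{k+1}\chi_{k+1}h+\dots,\qquad
D^*(\lambda_0^{k+1}h)=\tfrac12\lambda_0^{k-1}\chi_kh+\dots,
\label{lead}
\end{equation}
where $\chi_k=(k^2-\Delta_1-\Delta_2)^2-k^2-4\Delta_1\Delta_2$. These are the values of $w+(k+1)\gamma_0$ and $w-k\gamma_0$ at $\Delta_0=\epsilon_k$. For $\Delta_i=-\frac14-q_i^2$, the operator $\chi_k$ reduces to the function in Eq.~(\ref{chi}). We need three properties of $D^*$.

(i) {\it If $u$, $Hu$, $H^2u$ and $H^3u$ are polynomials in $\lambda_0$ with smooth coefficients, then so is $D^*u$.} The argument is of a type familiar from the theory of Calogero-Moser operators.\cite{cfv} For distinct $\lambda_1,\lambda_2>1$, the zeros of $R$ in $\lambda_0$ are simple and exceed unity. At these zeros,
\[
p_1(\partial_1R)^2+p_2(\partial_2R)^2-p_0(\partial_0R)^2=4p\neq0 ,
\]
so $H_0$ raises the order of a pole there by exactly two. If $D^*u$ had a pole, $H_0^3D^*u=D^*H^3u$ would have one of order at least seven. But $D^*$ applied to a polynomial produces poles of order at most five.

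(ii) {\it For $k\geq1$, $D^*D(P_k'h)=\frac14P_k'\,\chi_k\chi_{k+1}h$.} By Eq.~(\ref{D}), property (i) applies to $D(P_k'h)$. Hence $D^*D(P_k'h)=\sum_{n=1}^kP_n'S_nh$, where the $S_n$ are differential operators in $\lambda_1,\lambda_2$ with polynomial coefficients. Equation (\ref{lead}) gives $S_k=\frac14\chi_k\chi_{k+1}$. Since $D^*D$ commutes with $H_0$,
\[
[\Delta_1+\Delta_2,S_n]=(\epsilon_n-\epsilon_k)S_n .
\]
Suppose $S_n\neq0$. Apply it to $\lambda_1^{\nu_1}\lambda_2^{\nu_2}$ with generic exponents, and choose a term $\lambda_1^{\nu_1+a}\lambda_2^{\nu_2+b}$ of highest total degree. Comparing coefficients of this term in the commutator gives $a(2\nu_1+a+1)+b(2\nu_2+b+1)=\epsilon_n-\epsilon_k$. This forces $a=b=0$ and $n=k$.

(iii) {\it The initial value satisfies}
\begin{equation}
D^*\Psi_0=\tfrac12(1+\lambda_0)^{N-2}\,\chi_{N-1}(\lambda_1+\lambda_2)^{-N}.
\label{init}
\end{equation}
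Indeed, $H^n\Psi_0=(2\partial_s)^n\Psi|_{s=0}$ is a polynomial in $\lambda_0$ with smooth coefficients. By (i) and Eq.~(\ref{lead}), $D^*\Psi_0$ is a polynomial of degree $N-2$ with the stated leading coefficient. At $\lambda_0=-1$ we have $R\neq0$, and $\Psi_0$ has a zero of order $N$. The operator $\Delta_0$ lowers that order by at most one, and $\partial_0p_0$ does not lower it. Thus $D^*\Psi_0$ is divisible by $(1+\lambda_0)^{N-2}$, which proves Eq.~(\ref{init}).

\section{DERIVATION OF $\Omega$ WITH TIME-REVERSAL SYMMETRY}

We use the Mehler-Fock transform in each of $\lambda_1$ and $\lambda_2$,\cite{koorn}
\[
\hat h(q)=\int_1^\infty h(\lambda)P_{-1/2+iq}(\lambda)\,d\lambda,\qquad h(\lambda)=\int d\rho(q)\,\hat h(q)P_{-1/2+iq}(\lambda),
\]
under which $\Delta_i$ becomes $-\frac14-q_i^2$. The transform of $e^{-a\lambda}$ is $(2/\pi a)^{1/2}K_{iq}(a)$. Write $(\lambda_1+\lambda_2)^{-N}$ as a Laplace integral and use\cite{gr}
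\[
\int_0^\infty a^{N-2}K_{iq_1}(a)K_{iq_2}(a)\,da=\frac{2^{N-4}}{(N-2)!}\prod_{\pm,\pm}\Gamma\Big(\frac{N-1\pm iq_1\pm iq_2}2\Big).
\]
Multiplication by $\chi_{N-1}$ raises each argument by one and supplies a factor of 16. Expanding $(1+\lambda_0)^{N-2}$ with the derivative of Eq.~(\ref{leg}), we find that the transform of Eq.~(\ref{init}) is $\sum_{k=1}^{N-1}(2k+1)P_k'(\lambda_0)\,C/n_k$, where
\begin{equation}
C(q_1,q_2)=\frac{4^N}{2\pi}\prod_{\pm,\pm}\Gamma\Big(\frac{N+1\pm iq_1\pm iq_2}2\Big).
\end{equation}
We accordingly define
\begin{equation}
\Phi=\sum_{k=1}^{N-1}P_k'(\lambda_0)\,\Phi_k(\lambda_1,\lambda_2),\qquad
\hat\Phi_k=\frac{4(2k+1)\,C}{n_k\,\chi_k\chi_{k+1}}\,e^{-\sigma_ks/2}.
\label{Phi}
\end{equation}
This solves $2\partial_s\Phi=H_0\Phi$. By Eq.~(\ref{D}), the remainder $u=\Psi-D\Phi$ solves Eq.~(\ref{H}). By (ii), $D^*u=0$ at $s=0$. We now show that $u$ has degree at most one in $\lambda_0$, so that it does not contribute to Eq.~(\ref{dd}).

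We first bound $\Phi_k$. Suppose a transform is even in each $q_i$, analytic for $|{\rm Im}\,q_i|\leq a_i$ with $a_i>0$, and decreases there faster than any power. Then the function and its derivatives with respect to $\ln\lambda_i$ are $O(\lambda_1^{-1/2-a_1}\lambda_2^{-1/2-a_2})$. This standard estimate follows by writing $\tanh(\pi q)P_{-1/2+iq}$ as a multiple of $Q_{-1/2-iq}-Q_{-1/2+iq}$ and shifting the contours.\cite{koorn} It applies to $\Phi_k$ whenever $a_1+a_2<k$, uniformly on bounded intervals of $s$.

Consider the coefficients of $\lambda_0^n$ with $n\geq2$ in $D(P_k'\Phi_k)$. In them, these derivatives of $\Phi_k$ are multiplied by factors of order at most $1$ for $k=1$, $\lambda_1\lambda_2$ for $k=2$, and $\lambda_1^2+\lambda_2^2$ for $k\geq3$. We take $(a_1,a_2)=(\frac13,\frac13)$ in the first case, $(\frac34,\frac34)$ in the second, and $(2,\frac12)$ or $(\frac12,2)$ in the third. All these coefficients are then $O[(\lambda_1\lambda_2)^{-1/4}]$. The coefficients of $\Psi_0$ obey the same bound.

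Suppose that at $s=0$ the leading term of $u$ is $\lambda_0^{k+1}h$ with $k\geq1$. Equation (\ref{lead}) gives $\chi_kh=0$. For any smooth $\zeta$ of compact support, let $v$ have the transform $\hat\zeta/\chi_k$. The estimate with $a_1=a_2=\frac13$ gives $v=O[(\lambda_1\lambda_2)^{-5/6}]$. Since $\frac14+\frac56>1$, we may integrate by parts without boundary terms,
\[
\iint h\,\zeta=\iint h\,\chi_kv=\iint v\,\chi_kh=0 .
\]
Hence $h=0$, and $u$ has degree at most one at $s=0$.

Suppose next that the highest power occurring in $u$ at any $s$ is $\lambda_0^{k+1}$ with $k\geq1$. By Eq.~(\ref{H}), its coefficient obeys $2\partial_sh=(\Delta_1+\Delta_2-\epsilon_k)h$. It is bounded and vanishes at $s=0$. Uniqueness for the heat equation on the product of two hyperbolic planes\cite{grig} gives $h=0$. Thus $u$ has degree at most one for all $s$.

The coefficient of $\lambda_0$ in $u$ obeys the same heat equation with $k=0$, with a known initial value of polynomial growth. This determines $g=2\partial_0\Psi(1,1,1)$ by quadratures, but it is not needed for $\Omega$.

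It remains to insert $D\Phi$ into Eq.~(\ref{dd}). At $(\lambda_0,\lambda_1,\lambda_2)=(\lambda,y,1)$ the terms containing $d_2$ vanish, while $R=(\lambda-y)^2$ and $r_0=-r_1=\lambda-y$. Therefore
\[
D(P_k'\Phi_k)=(\lambda-y)\left[(\lambda-y)P_k'\,w+\epsilon_kP_k\,\gamma_0-P_k'\,d_1\gamma_1\right]\Phi_k .
\]
We use $P_k'(1)=\epsilon_k/2$ and $P_k''(1)=\epsilon_k(\epsilon_k-2)/8$, and integrate the last term by parts. This gives
\begin{equation}
\Omega=\sum_{k=1}^{N-1}\epsilon_k\int_1^\infty dy\left[\frac{\epsilon_k+2}4\,w+\epsilon_k\gamma_0-\frac{\epsilon_k-2}4\,y\,(w-2\gamma_1)\right]\Phi_k\Big|_{\lambda_1=y,\ \lambda_2=1}.
\label{Oint}
\end{equation}
The term containing the factor $y$ is absent for $k=1$. The decay of $\Phi_k$ therefore makes every integral converge and removes the boundary term.

Since $P_0=1$ and $P_1=y$, the integrals $\int dy$ and $\int y\,dy$ evaluate the transform at $iq_1=\frac12$ and $iq_1=\frac32$. Setting $\lambda_2=1$ amounts to integrating over $q_2=q$ with $d\rho(q)$. At $iq_1=\frac12$,
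\[
\gamma_0=\sigma_k=\omega_k,\quad w=\tfrac12\omega_k^2,\quad \chi_k\chi_{k+1}=\omega_{k-1}\omega_k^2\omega_{k+1},\quad C=|\Gamma(N+\tfrac12+iq)|^2 ,
\]
where the last equality is the duplication formula. At $iq_1=\frac32$,
\[
\sigma_k=\omega_k-2,\quad w-2\gamma_1=\tfrac12\omega_{k-2}\omega_{k+2},\quad \chi_k\chi_{k+1}=\omega_{k-2}\omega_{k-1}\omega_{k+1}\omega_{k+2},\quad C=\frac{\omega_N}{\omega_{N-1}}|\Gamma(N+\tfrac12+iq)|^2 .
\]
Substituting these values and Eq.~(\ref{Phi}) into Eq.~(\ref{Oint}) gives Eq.~(\ref{O1}).

\section{DERIVATION OF THE DIFFUSIVE AND LOCALIZED LIMITS}

We take $N\to\infty$ first, and write $T_m=\sum_n\tau_n^m$. Since $\tau_n\leq1$, we have $Z\leq(1+z)^{-T}$. For large $T$, Eq.~(\ref{laplace}) is therefore dominated by $z\sim1/T$, uniformly in the spectrum. Expanding $Z=e^{-zT}(1+z^2T_2/2+\dots)$ gives
\begin{equation}
\overline{T_{\rm foc}}=\frac{T_2}{T}-\frac{T_3}{T^2}+\frac{T_2^2}{T^3}+O(T^{-2}).
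\end{equation}
For diffusive waves the $T_m$ have fluctuations of order unity, and their means are\cite{rmp}
\[
\langle T_2\rangle=\tfrac23g-\tfrac4{45}\delta_{\beta1}+O(g^{-1}),\qquad \langle T_3\rangle=\tfrac8{15}g+O(1).
\]
It follows that $N_{\rm eff}=\frac32g+\frac15\delta_{\beta1}+O(g^{-1})$ and $\langle T_{\rm foc}\rangle=g/N_{\rm eff}-4/(45g)+O(g^{-2})$. With $\mu=g/\langle T_{\rm foc}\rangle$, this is Eq.~(\ref{diff}).

This expansion does not use Eq.~(\ref{O2}), and so it provides a check. The Euler-Maclaurin formula applied to Eq.~(\ref{O2}) gives $\Omega=1/s-2/3+s/15+\dots$. For $\beta=2$, $g=1/s-s/45+\dots$.\cite{mmz} Their difference is $g-\Omega=2/3-4s/45+\dots$, in agreement with Eq.~(\ref{diff}).

For $s\gg1$ the term $k=1$ dominates $\Omega$, and the integrals are dominated by small $q$. For $\beta=2$,
\[
\Omega\simeq3e^{-2s},\qquad g\simeq2(\pi/s)^{3/2}e^{-s/4},\qquad s=L/(N\ell).
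\]
For $\beta=1$, the terms of Eq.~(\ref{O1}) with $k\geq2$ are $O(e^{-17s/8})$, and
\[
\Omega\simeq12\int d\rho(q)\,\frac{e^{-\omega_1s/2}}{\omega_0\omega_1}\simeq\frac{16}3\Big(\frac{2\pi}s\Big)^{3/2}e^{-9s/8},\qquad
g\simeq\frac{\pi^{7/2}}{4s^{3/2}}\,e^{-s/4},\qquad s=2L/(N\ell).
\]
In both cases $\mu-1=\Omega/(g-\Omega)\simeq\Omega/g$, which gives Eq.~(\ref{loc}).

\end{document}
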